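\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\bx}{\mathbf x}
\newcommand{\xcn}{\check X^n}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\title[Weak approximation uniformly in the Hurst parameter]{Weak approximation of nonlinear rough volatility models, uniformly in the Hurst parameter}
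\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For stochastic volatility models driven by a Volterra equation with state-dependent noise and kernel $\sqrt{2H}\,t^{H-1/2}$, we ask whether expectations can be computed at a cost that stays bounded as $H\to0$. Our first result is that the volatility factor converges in law, at rate $\sqrt H$, to a limit governed by the equation $\partial_qG=\frac12G\,\partial_x^2G$. The Euler scheme can miss this limit unless it has $e^{c/H}$ steps. Our main result is that this barrier can be removed. For periodic, analytic and elliptic coefficients of arbitrary size, and any measurable payoff of exponential growth, accuracy $\varepsilon$ is reached at cost $C\varepsilon^{-2}$, with $C$ independent of $H\in(0,1/2]$.
\end{abstract}

\maketitle

\section{Introduction}

Time series of volatility \cite{GJR} and option prices \cite{BFG} both point to Hurst parameters $H$ of order $0.1$ or smaller. For such values, an error bound $C_Hn^{-r(H)}$ says little until one knows how $C_H$ and $r(H)$ behave as $H\to0$. This concern underlies the study of weak errors in rough volatility: the Euler scheme has strong order $H$ only, and one wants to be sure that prices can still be computed at a cost that does not explode. This paper addresses the question when the volatility is driven by a nonlinear stochastic Volterra equation.

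We consider, on the time interval $[0,1]$, the log-price $L$ and the volatility factor $X$ given by
\begin{equation}\label{model}
\begin{cases}
L_t=\int_0^t b(X_s)ds+\int_0^t f(X_s)dB_s,\\[2pt]
X_t=\int_0^t K(t-s)\kappa(X_s)ds+\int_0^t K(t-s)\sigma(X_s)dW_s,
\end{cases}
\qquad K(t)=\sqrt{2H}\,t^{H-1/2}.
\end{equation}
Here $H\in(0,1/2]$, and $B,W$ are Brownian motions with correlation $\rho$ for a filtration $(\cF_t)$. The coefficients belong to the space $\mathcal C_b^\infty$ of smooth functions that are bounded together with all their derivatives, and $\inf\sigma>0$. There is a unique strong solution \cite[Theorem 3.1]{Zhang}. The kernel is normalised as in \cite{BFG}, so that $\int_0^1K^2=1$ and the variance of $X_1$ stays of order one. With $\eta(s)=\lfloor ns\rfloor/n$, the Euler scheme with integrated kernel reads
\begin{equation}\label{euler}
\xcn_t=\int_0^t K(t-s)\kappa(\xcn_{\eta(s)})ds+\int_0^t K(t-s)\sigma(\xcn_{\eta(s)})dW_s .
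\end{equation}

The weak error has mostly been studied for Gaussian $X$. Bayer et al.\ \cite{BHT,BFN} obtained the order $H+1/2$ on the log-price for linear $f$. Gassiat \cite{Gassiat} identified the order $\min(3H+1/2,1)$, which Friz et al.\ \cite{FSW} extended to polynomial payoffs and Bonesini et al.\ \cite{BJP} to smooth ones. Alfonsi and Kebaier \cite{AK}, whose work is our starting point, proved the same order for polynomial payoffs when $X$ is mean-reverting and is itself discretised. These orders stay above $1/2$, although the constants may depend on $H$, as noted in \cite{BJP}. When $\sigma$ depends on the state, weak order one is known for nonsingular kernels \cite{BrFu,DYJ}. For the fractional kernel, Richard et al.\ \cite{RTY} prove the strong order $H$ and a multilevel cost $O(\varepsilon^{-2/H})$. We know of no earlier complexity bound for the nonlinear equation, even a polynomial one, that is uniform in $H$.

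Our first contribution, in Section~\ref{sec_limit}, shows that the nonlinear case differs in nature from the Gaussian one. As $H\to0$, the variance of $X_1$ is produced at ever shorter time lags, and these scales renormalise the diffusion coefficient. Theorem~\ref{thm_limit} shows that the effective coefficient solves a quasilinear heat equation and gives the limit law of $X_1$. The Euler scheme does not see this renormalisation, and its weak error does not tend to zero uniformly in $H$ (Proposition~\ref{prop_euler}). Section~\ref{sec_simple} introduces a backward Monte Carlo method in a simple case, where $\sigma^2$ oscillates little and no renormalisation is needed. Section~\ref{sec_main} contains our main result, Theorem~\ref{thm_main}. For periodic analytic coefficients, with no smallness condition, we build an estimator of $\E[\Psi(X_1,L_1)]$ that has no bias, and whose variance and expected cost are bounded \emph{uniformly in $H\in(0,1/2]$}. The uniformity comes from expanding around the renormalised coefficient instead of the original one. Auxiliary results and two technical proofs are gathered in the appendices.

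Several ideas come from earlier work. The limit equation was discovered by Dunlap and Gu \cite{DGu} for the two-dimensional nonlinear stochastic heat equation and studied further by Dunlap and Graham \cite{DGr}; see Caravenna et al.\ \cite{CSZ} for linear models. To our knowledge it has not been connected with rough volatility, where limits as $H\to0$ have been studied for Gaussian processes \cite{NR}. Randomised parametrix expansions give unbiased estimators for diffusions \cite{BKH,AKH,HTT}, and random cascades of Fourier modes go back to Le Jan and Sznitman \cite{LJS}. We also use the forward process of Viens and Zhang \cite{VZ}, the Poisson estimator of an exponential \cite{BPRF}, and random truncation of a series \cite{RG}.

\section{Convergence of the volatility factor as $H\to0$}\label{sec_limit}

Throughout the paper, $C$ denotes a constant that may change from line to line and never depends on $H$. We set
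\[
\omega(t)=\int_0^tK^2=t^{2H},\qquad Y^1_t=\int_0^t\kappa(X_s)ds+\int_0^t\sigma(X_s)dW_s,\qquad \Theta^u_s=\int_0^uK(s-r)dY^1_r\quad(u\le s).
\]
Thus $\Theta^s_s=X_s$, and $u\mapsto\Theta^u_s$ is a semimartingale. Note that $\int_0^1K\le2\sqrt{2H}$.

\subsection{The limit equation}

For $q\in[0,1]$ and $x\in\R$, let $G$ and $G_\psi$ solve
\begin{equation}\label{pde}
\partial_qG=\tfrac12G\,\partial_x^2G,\quad G(0,\cdot)=\sigma^2,\qquad\qquad
\partial_qG_\psi=\tfrac12G\,\partial_x^2G_\psi,\quad G_\psi(0,\cdot)=\psi\in\mathcal C_b^\infty .
\end{equation}
These solutions are smooth with bounded derivatives (Lemma~\ref{lem_pde}), and $G=G_{\sigma^2}$. Let $\xi$ solve $d\xi_q=G(1-q,\xi_q)^{1/2}dW_q$ with $\xi_0=0$. By It\^o's formula, $G_\psi(1-q,\xi_q)=\E[\psi(\xi_1)|\cF_q]$. In particular,
\begin{equation}\label{fbsde}
d\xi_q=\E[\sigma^2(\xi_1)|\cF_q]^{1/2}dW_q,
\end{equation}
which is the forward-backward equation of \cite{DGu}.

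\begin{theorem}\label{thm_limit}
For every $\psi\in\mathcal C_b^\infty$ there is $C$ such that, for $H\in(0,1/2]$ and $0\le r\le v\le1$,
\begin{equation}\label{cond_limit}
\E\big|\E[\psi(X_v)|\cF_r]-G_\psi(\omega(v-r),\Theta^r_v)\big|\le C\sqrt H .
\end{equation}
In particular, $|\E[\psi(X_1)]-\E[\psi(\xi_1)]|\le C\sqrt H$.
\end{theorem}

\begin{proof}
Let $e_\psi(q)$ be the supremum of the left-hand side of \eqref{cond_limit} over all $r\le v$ with $\omega(v-r)\le q$. This function is bounded and nondecreasing. Apply It\^o's formula to $u\mapsto G_\psi(\omega(v-u),\Theta^u_v)$. By \eqref{pde}, the quantity inside the absolute value in \eqref{cond_limit} equals
\[
\int_r^v\E\Big[\tfrac12K(t)^2\,\partial_x^2G_\psi(\omega(t),\Theta^u_v)\big(\sigma^2(X_u)-G(\omega(t),\Theta^u_v)\big)+K(t)\kappa(X_u)\partial_xG_\psi(\omega(t),\Theta^u_v)\Big|\cF_r\Big]du,
\]
where $t=v-u$. The second term contributes at most $C\sqrt H$. In the first term, the range $t>(v-r)/2$ contributes at most $C(1-2^{-2H})\le CH$.

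For $t\le(v-r)/2$, put $u'=u-t\ge r$. Lemma~\ref{lem_kernel} with $w=t$ gives
\[
\E|\Theta^u_v-\Theta^{u'}_v|^2+\E|\Theta^{u'}_v-\Theta^{u'}_u|^2\le C(\omega(2t)-\omega(t))\le CH .
\]
Up to an error $C\sqrt H$ in $L^1$, we may therefore replace $\Theta^u_v$ by $\Theta^{u'}_v$ inside $\partial_x^2G_\psi$, and by $\Theta^{u'}_u$ inside $G$. We then condition on $\cF_{u'}$. Since $u-u'=t$, the factor $\sigma^2(X_u)-G(\omega(t),\Theta^{u'}_u)$ becomes a variable whose $L^1$ norm is at most $e_{\sigma^2}(\omega(t))$. As $K(t)^2dt=d\omega(t)$, we obtain
\[
e_\psi(q)\le C\sqrt H+C\int_0^qe_{\sigma^2}(q')dq' .
\]
Gronwall's lemma gives the claim for $\psi=\sigma^2$, and the same inequality then gives it for every $\psi$.
\end{proof}

\subsection{Weak error of the Euler scheme}

\begin{prop}\label{prop_euler}
Suppose that the law of $\xi_1$ is not symmetric. Then there are $\psi\in\mathcal C_b^\infty$ and $c>0$ such that
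\[
|\E[\psi(\xcn_1)]-\E[\psi(X_1)]|\ge c\qquad\text{whenever }H(1+\log n)\le c .
\]
The hypothesis holds, for instance, if $\sigma=\epsilon\sigma_0$ with $\sigma_0'(0)\neq0$ and $\epsilon>0$ small enough.
\end{prop}

\begin{proof}
Write $\xcn_1=A+\sigma(\xcn_{1-1/n})\int_{1-1/n}^1K(1-s)dW_s$. The last term has a symmetric law, and $\E[A^2]\le C(H+1-n^{-2H})\le CH(1+\log n)$. Hence $|\E[\psi(\xcn_1)]|\le C\sqrt{H(1+\log n)}$ for every odd $\psi\in\mathcal C_b^\infty$. By hypothesis, some function $\psi(x)=\sin(kx)$ has $\E[\psi(\xi_1)]\ne0$, and we conclude by Theorem~\ref{thm_limit}.

If $\sigma=\epsilon\sigma_0$, then $G$ lies between two positive multiples of $\epsilon^2$. By \eqref{fbsde} and a Taylor expansion of $\sigma^2$,
\[
\E[\xi_1^3]=3\int_0^1\E[\xi_q\sigma^2(\xi_1)]dq=3\epsilon^2(\sigma_0^2)'(0)\int_0^1\E[\xi_q^2]dq+O(\epsilon^5).
\]
The first term on the right is of exact order $\epsilon^4$, so $\E[\xi_1^3]\neq0$ for small $\epsilon$.
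\end{proof}

In this situation the scheme needs exponentially many steps in $1/H$ to reach a fixed accuracy. No weak order, however small, holds with a constant independent of $H$.

\section{Weak approximation with a weakly oscillating coefficient}\label{sec_simple}

We now work with characteristic functions. Set $Y=(Y^1,L)$ and
\[
a=\begin{pmatrix}\sigma^2&\rho\sigma f\\ \rho\sigma f&f^2\end{pmatrix},\qquad \beta=(\kappa,b),\qquad p(x,y)=\tfrac12y^\top a(x)y-i\,y\cdot\beta(x)\quad(y\in\C^2),
\]
where the products are bilinear. We write $\|\cdot\|_{u,v}$ for the norm of $L^2(u,v)$. For $h\in L^2((0,v);\C^2)$, let
\[
\cE_v(h)=\exp\Big(i\int_0^vh\cdot dY\Big),\qquad\varphi(v,h)=\E[\cE_v(h)].
\]
Since $a$ and $\beta$ are bounded, $\cE_v(h)$ has moments of all orders, and It\^o's formula gives
\begin{equation}\label{basic}
\varphi(v,h)=1-\int_0^v\E[p(X_u,h(u))\cE_u(h)]du,\qquad \E|\cE_v(h)|\le C\exp(C_0\|\Im h\|_{0,v}^2),
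\end{equation}
for some constant $C_0$. Let $K_s(u)=(K(s-u),0)$. We shall constantly use that
\begin{equation}\label{atom}
e^{i\zeta\Theta^u_s}\cE_u(h)=\cE_u(h+\zeta K_s),\qquad \zeta\in\C,\ u\le s .
\end{equation}

Costs are counted in the real-number model. One operation is an arithmetic operation, a comparison, a uniform random draw, or an evaluation of an elementary function or of the payoff. An evaluation of a coefficient, or of one of its first two derivatives, also counts as one operation, at complex points too when the coefficient is analytic. A Poisson process with intensity $c+c'K(s-u)^2$ is simulated at a cost proportional to one plus its number of points, because $\omega^{-1}$ is explicit.

The following case shows why a cost independent of $H$ is possible at all.

\begin{prop}\label{prop_simple}
Let $\kappa=0$ and $\sigma^2(x)=c-\sum_{m\in\Z}c_me^{imx}$, with $\theta:=\sum_m|c_m|/c<1$. For $k\in\R$, one can simulate a variable $\Xi$ with $|\Xi|\le1$ and $\E[\Xi]=\E[e^{ikX_1}]$, at an expected cost at most $C(1+k^2)$.
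\end{prop}

\begin{proof}
Let $h$ be real with second component zero. By \eqref{basic}, \eqref{atom} and variation of constants,
\[
\varphi(v,h)=e^{-\frac c2\|h\|^2_{0,v}}+\int_0^v\tfrac12|h(u)|^2e^{-\frac c2\|h\|_{u,v}^2}\sum_mc_m\,\varphi(u,h+mK_u)\,du .
\]
Start from $(v,h)=(1,kK_1)$ with weight $1$. Let $u$ be the largest point of a Poisson process on $(0,v)$ with intensity $c|h|^2/2$. If there is no point, return the weight. Otherwise, return $0$ with probability $1-\theta$. With probability $|c_m|/c$, multiply the weight by $c_m/|c_m|$, replace $(v,h)$ by $(u,h+mK_u)$, and repeat.

Iterating the identity $j$ times leaves a remainder of modulus at most $\theta^j$, so the output has the right mean. The number of steps is dominated by a geometric variable. After the choices $m_1,\dots,m_j$, the Poisson process is obtained by thinning one with intensity $\frac c2(|k|+\sum_l|m_l|)^2K(v-u)^2$. Since $\int_0^1K^2=1$ and $\sum m^2|c_m|<\infty$, the cost bound follows.
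\end{proof}

This argument needs the correction to the constant $c$ to have total mass less than one, which fails when $\sigma^2$ oscillates strongly. The classical remedy is to freeze the coefficient at a nearby time. It does not work uniformly in $H$, because $\sup_H\omega(t)=1$ for every lag $t>0$. What is small uniformly in $H$ is the variance produced in a single octave of lags:
\[
\omega(2t)-\omega(t)\le2H(2t)^{2H}\log 2\le1/\log(1/(2t)),\qquad t<1/2.
\]
We exploit this by freezing the renormalised coefficient $G(\omega(t),\cdot)$ at lag $t$.

\section{Weak approximation with coefficients of arbitrary size}\label{sec_main}

\begin{theorem}\label{thm_main}
Suppose that $b,f,\kappa,\sigma$ are real analytic and $2\pi$-periodic, that $f,\sigma>0$, and that $|\rho|<1$. Let $\gamma\ge0$. There exist a constant $C$ and an algorithm that takes $H\in(0,1/2]$ as input and returns a random point $Z\in\R^2$ and a real weight $\cW$, with the following properties for all $H$.
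\begin{enumerate}
\item For every measurable $\Psi:\R^2\to\R$ with $|\Psi(x)|\le e^{\gamma|x|}$,
\[
\E[\cW\,\Psi(Z)]=\E[\Psi(X_1,L_1)]\qquad\text{and}\qquad\E[\cW^2\Psi(Z)^2]\le C .
\]
\item The expected number of operations is at most $C$.
\end{enumerate}
Consequently, $\E[\Psi(X_1,L_1)]$ can be computed with root mean square error $\varepsilon\le1$ at an expected cost $C\varepsilon^{-2}$, where $C$ does not depend on $H$.
\end{theorem}

\begin{remark}
Calls, puts and digital options are covered. The exponent $2$ is that of plain Monte Carlo, and it is optimal for bounded measurable integrands known through point values \cite{Novak}. The period can be changed by rescaling $X$, and the coefficients may be those of the example in Proposition~\ref{prop_euler}. We do not treat non-periodic or degenerate coefficients, so the rough Stein--Stein and rough Heston models are not included. The constant produced by the proof is very large, and we make no claim about practical efficiency.
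\end{remark}

The proof has three steps. Subsection~\ref{sub_repr} gives two exact identities, which form a closed linear system. Subsection~\ref{sub_est} turns them into one step of a weighted Markov chain. Subsection~\ref{sub_var} shows that this step contracts a Lyapunov function, uniformly in $H$. We conclude in Subsection~\ref{sub_end}.

\subsection{Representation of the characteristic function}\label{sub_repr}

The algorithm does not need the exact solution of \eqref{pde}. It uses an approximation of fixed accuracy, chosen once and for all, independently of $H$, $\Psi$ and $\varepsilon$. The next lemma is proved in Appendix~\ref{app_proofs}. Matrices carry the operator norm.

\begin{lemma}\label{lem_Gamma}
There are $\ell\in(0,1]$ and $c_0,C_0>0$ with the following properties. The coefficients are holomorphic near the strip $\mathbb S=\{|\Im x|\le\ell\}$. For each $\delta\in(0,1]$ there is a symmetric $2\times2$ matrix function $\Gamma(q,x)$ such that $\Gamma-a$ is a polynomial in $(q,e^{ix},e^{-ix})$, $\Gamma(0,\cdot)=a$, and, for $q\in[0,1]$, $x\in\mathbb S$ and $y\in\C^2$,
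\begin{equation}\label{Gamma_bounds}
|\Gamma|+|\partial_q\Gamma|\le C_0,\qquad \Re\big(\tfrac12y^\top\Gamma y\big)\ge3c_0|y|^2-C_0|\Im y|^2,\qquad|\cR|\le\delta,
\end{equation}
where $\cR=\frac12\Gamma_{11}\partial_x^2\Gamma-\partial_q\Gamma$.
\end{lemma}

We take $C_0$ large enough for \eqref{basic} as well. The number $\delta$ and a radius $\varrho\ge1$ will be fixed in Subsection~\ref{sub_var}. A hat denotes Fourier coefficients in $x$, and $n,m$ range over $\Z$ from now on. For $\iota\in\{1,2\}^2$ and $v<s$, we define the defect
\[
D_\iota(s,v,h)=\E\big[\big(a_\iota(X_v)-\Gamma_\iota(\omega(s-v),\Theta^v_s)\big)\cE_v(h)\big].
\]

A \emph{state} $\bx=(\iota,s,v,h,I)$ consists of the following data.
\begin{itemize}
\item A type $\iota\in\{0\}\cup\{1,2\}^2$, a base time $s\le1$, and a current time $v\in(0,s]$, with $v<s$ if $\iota\ne0$.
\item A function $h=(0,z)+\sum_j\zeta_jK_{s_j}$ on $(0,s)$. It is stored as $z\in\C$ and a finite list of pairs $(\zeta_j,s_j)\in\C\times[s,1]$. Adding $\zeta K_{s'}$ to $h$ means appending $(\zeta,s')$ to the list.
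\item A nondecreasing function $I\in L^2(0,s)$ with $|\Im h|\le I$. It is used only in the analysis.
\end{itemize}
The \emph{value} of the state is $F(\bx)=\varphi(v,h)$ if $\iota=0$, and $F(\bx)=D_\iota(s,v,h)$ otherwise. We write $h_n=h+nK_s$ and $\tilde h_n=h+nK_v$.

\begin{lemma}\label{lem_A}
For a state of type $0$, let
\[
g(u,x)=\tfrac12h(u)^\top\Gamma(\omega(s-u),x)h(u),\qquad U(u,x)=\exp\Big(-\int_u^vg(r,x)dr\Big).
\]
Then $\varphi(v,h)=U(0,0)+\int_0^v(A_1+A_2+A_3)\,du$, where
\begin{align*}
A_1&=\tfrac12\sum_{n,m}\hat U(u,n)\big[h^\top\hat\Gamma(\omega(s-u),m)h-h_n^\top\hat\Gamma(\omega(s-u),m)h_n\big]\,\varphi(u,h_{n+m}),\\
A_2&=-\tfrac12\sum_{n}\sum_{j,l=1}^2\hat U(u,n)\,(h_n)_j(h_n)_l\,D_{jl}(s,u,h_n),\\
A_3&=i\sum_{n,m}\hat U(u,n)\,\big[h_n\cdot\hat\beta(m)\big]\,\varphi(u,h_n+mK_u).
\end{align*}
Outside the arguments of $\varphi$ and $D$, the functions $h$ and $h_n$ are evaluated at $u$.
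\end{lemma}

\begin{proof}
The function $u\mapsto\sum_n\hat U(u,n)\varphi(u,h_n)$ equals $U(0,0)$ at $u=0$ and $\varphi(v,h)$ at $u=v$. The Fourier coefficients decay exponentially, $\Im h_n=\Im h$, and $h,K_s\in L^2$. We may therefore differentiate term by term. By \eqref{basic} and $\partial_uU=gU$, the derivative is
\[
\sum_{n,m}\hat U(u,n)\hat g(u,m)\varphi(u,h_{n+m})-\sum_n\hat U(u,n)\,\E[p(X_u,h_n(u))\cE_u(h_n)].
\]
In the last expectation, write $a(X_u)$ as $\Gamma(\omega(s-u),\Theta^u_s)$ plus the difference. Expanding $\Gamma$ and $\beta$ in Fourier series and using \eqref{atom} gives $A_1+A_2+A_3$.
\end{proof}

For a state of type $\iota\ne0$, we go back over a window $(r,v)$ on which $h$ has little effect. Set
\begin{equation}\label{window}
t=s-v,\quad R=\sqrt t\,|h(v)|+t^{3/2}\sum_j|\zeta_j||K'(s_j-v)|,\quad w=\min\Big(v,\frac{\delta t}{(1+R)^2}\Big),\quad r=v-w .
\end{equation}
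Since $|K'|$ is nonincreasing and $w\le t$, we have $|h|\le R/\sqrt t$ on $(r,v)$. Also $K(s-u)\le K(t)\le1/\sqrt t$ there. Hence
\begin{equation}\label{small_window}
\|h\|_{r,v}\le1\qquad\text{and}\qquad wJ(u)^2\le4\delta\ \text{ on }(r,v),\quad\text{where }J(u)=1+|h(u)|+K(s-u).
\end{equation}

\begin{lemma}\label{lem_B}
For a state of type $\iota\neq0$ with $r>0$, we have
\[
D_\iota(s,v,h)=\int_r^v(B_1+B_2+B_3+B_4)\,du+B_5+B_6,
\]
where
\begin{align*}
B_1&=-\tfrac12K(v-u)^2\sum_nn^2\,\hat\Gamma_\iota(\omega(v-u),n)\,D_{11}(v,u,\tilde h_n),\\
B_2&=K(v-u)^2\sum_n\hat\cR_\iota(\omega(v-u),n)\,\varphi(u,\tilde h_n),\\
B_3&=-\sum_{n,m}\hat\Gamma_\iota(\omega(v-u),n)\big[\hat p(m,\tilde h_n(u))-\tfrac12n^2K(v-u)^2\hat a_{11}(m)\big]\,\varphi(u,\tilde h_n+mK_u),\\
B_4&=\sum_{n,m}\hat\Gamma_\iota(\omega(t),n)\,\hat p(m,h_n(u))\,\varphi(u,h_n+mK_u),\\
B_5&=\sum_n\big[\hat\Gamma_\iota(\omega(w),n)-\hat\Gamma_\iota(\omega(t),n)\big]\,\varphi(r,\tilde h_n),\\
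B_6&=\sum_n\frac n\varrho\,\hat\Gamma_\iota(\omega(t),n)\int_0^1\!\!\int_0^1e^{-2\pi i\tau'}\varphi\big(r,h_n+(n\tau+\varrho e^{2\pi i\tau'})(K_v-K_s)\big)d\tau d\tau'.
\end{align*}
If $r=0$, the same identity holds with $B_5+B_6$ replaced by $\Gamma_\iota(\omega(w),0)-\Gamma_\iota(\omega(t),0)$.
\end{lemma}

\begin{proof}
Since $\Gamma(0,\cdot)=a$, we have $D_\iota(s,v,h)=F_1(v)-F_2(v)$, where
\[
F_1(u)=\sum_n\hat\Gamma_\iota(\omega(v-u),n)\varphi(u,\tilde h_n),\qquad F_2(u)=\sum_n\hat\Gamma_\iota(\omega(t),n)\varphi(u,h_n).
\]
By \eqref{basic} and \eqref{atom}, $F_2'=-B_4$. To differentiate $F_1$, we separate the part $\frac12n^2K(v-u)^2a_{11}(x)$ of $p(x,\tilde h_n(u))$. This gives
\[
F_1'(u)=B_3+K(v-u)^2\,\E\Big[\Big(\tfrac12a_{11}(X_u)\partial_x^2\Gamma_\iota-\partial_q\Gamma_\iota\Big)(\omega(v-u),\Theta^u_v)\,\cE_u(h)\Big].
\]
Adding and subtracting $\Gamma_{11}(\omega(v-u),\Theta^u_v)$ from $a_{11}(X_u)$ turns the last term into $B_1+B_2$.

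It remains to compute $F_1(r)-F_2(r)$. If $r=0$, use $\varphi(0,\cdot)=1$. Otherwise,
\[
F_1(r)-F_2(r)=B_5+\sum_n\hat\Gamma_\iota(\omega(t),n)\big(\varphi(r,\tilde h_n)-\varphi(r,h_n)\big).
\]
The function $\Phi(\zeta)=\varphi(r,h_n+\zeta(K_v-K_s))$ is entire, and the last difference equals $\Phi(n)-\Phi(0)=n\int_0^1\Phi'(n\tau)d\tau$. Cauchy's formula for $\Phi'$, on a circle of radius $\varrho$, gives $B_6$.
\end{proof}

Each factor $\varphi$ or $D$ in these lemmas is the value of a new state $\bx'$. Its base time $s'$ and current time $v'$ are chosen as follows:
\[
\begin{array}{c|cccc}
\text{term}&A_1,\ A_2&B_1&A_3,\ B_2,\ B_3,\ B_4&B_5,\ B_6\\ \hline
(s',v')&(s,u)&(v,u)&(u,u)&(r,r)
\end{array}
\]
The new function $I'$ is the restriction of $I$ to $(0,s')$, except for $B_6$, where $I'=I+\varrho|K_v-K_s|$. This is nondecreasing by Lemma~\ref{lem_kernel}.

\subsection{One step of the estimator}\label{sub_est}

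Given a state $\bx$, we now simulate a triple $(M,\Omega,\bx')$, made of a terminal value, a weight and a new state, such that
\begin{equation}\label{one_step}
F(\bx)=\E[M+\Omega F(\bx')].
\end{equation}
The required integrability follows from Proposition~\ref{prop_contraction} below.

\subsubsection{Fourier sums}
Draw $n$ with probability $\varpi(n)$ proportional to $e^{-\ell|n|/2}$, and $\chi$ uniformly on $(0,2\pi)$. For $\psi$ periodic and holomorphic near $\mathbb S$, set
\begin{equation}\label{fourier}
\psi^\sharp=\frac{e^{-\ell|n|-in\chi}}{\varpi(n)}\,\psi(\chi-i\ell\sgn n),\qquad\text{so that}\qquad|\psi^\sharp|\le Ce^{-\ell|n|/2}|\psi(\chi-i\ell\sgn n)|.
\end{equation}
A shift of contour gives $\E[\psi^\sharp|n]=\hat\psi(n)/\varpi(n)$. We sample every sum over $n$ in this way, and every sum over $m$ with an independent copy of $(n,\chi)$. Each square bracket in Lemmas~\ref{lem_A} and~\ref{lem_B} is treated as the Fourier coefficient of a single function.

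\subsubsection{States of type $0$}
With $C_*=(C_0+c_0)^2/c_0$, define on $(0,v)$
\[
\nu(u)=c_0\big(1+|h(u)|^2+K(s-u)^2\big),\qquad
\bar\nu(u)=C_*\Big(1+|z|^2+\big(1+\textstyle\sum_j|\zeta_j|\big)^2K(s-u)^2\Big),
\]
and $S(u)=\int_u^v\nu$. Then $\bar\nu\ge C_*\nu/c_0\ge\nu$. By thinning, simulate the largest point $u$ of a Poisson process on $(0,v)$ with intensity $\nu$, and set $u=0$ if there is none. Thus $u$ has density $\nu e^{-S}$ on $(0,v)$ and an atom $e^{-S(0)}$ at $0$. Take an independent Poisson process $\mathcal N$ with intensity $\bar\nu$, and let
\[
Q(u,x)=\prod_{r\in\mathcal N\cap(u,v)}\Big(1-\frac{g(r,x)-\nu(r)}{\bar\nu(r)}\Big).
\]
For fixed $u$ and $x\in\mathbb S$, the exponential formula for Poisson processes gives $\E[Q(u,x)]=U(u,x)e^{S(u)}$. By \eqref{Gamma_bounds} we have $|g-\nu|^2/\bar\nu\le\nu$, so the same formula gives
\begin{equation}\label{poisson}
\E|Q(u,x)|^2=\exp\int_u^v\Big(-2\Re g+2\nu+\frac{|g-\nu|^2}{\bar\nu}\Big)\le C\exp\big(-3S(u)+2C_0\|I\|_{u,v}^2\big).
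\end{equation}

If $u=0$, set $M=Q(0,0)$, $\Omega=0$ and $\bx'=\bx$. Otherwise set $M=0$, and choose uniformly one of six terms: $A_1$, $A_3$, or one of the four pairs $(j,l)$ in $A_2$. Let $\bx'$ be the corresponding state. The weight $\Omega$ is $6/\nu(u)$ times the coefficient of $F(\bx')$ in that term, sampled by \eqref{fourier} with $Q$ in place of $U$. Lemma~\ref{lem_A} gives \eqref{one_step}.

\subsubsection{States of type $\iota\ne0$}
Draw $\tau,\tau'$ uniformly on $(0,1)$, and draw $u\in(r,v)$ with density
\[
\pi_0(u)=\frac12\Big(\frac1w+\frac{K(v-u)^2}{\omega(w)}\Big).
\]
Choose uniformly one of $B_1,\dots,B_6$, and let $\bx'$ be the corresponding state. The weight $\Omega$ is six times the coefficient of $F(\bx')$, sampled by \eqref{fourier}, and divided by $\pi_0(u)$ for $B_1,\dots,B_4$. If $r>0$, set $M=0$. If $r=0$, set $M=\Gamma_\iota(\omega(w),0)-\Gamma_\iota(\omega(t),0)$, and take $\Omega=0$ and $\bx'=\bx$ when $B_5$ or $B_6$ is chosen. Lemma~\ref{lem_B} gives \eqref{one_step}.

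\subsection{Variance analysis}\label{sub_var}

We introduce parameters $\lambda,\Lambda\ge1$ and $\vartheta\in(0,1]$, and we set $\mu=\min(\ell/16,1/\varrho)$. For $s'\le s$, let
\[
P_{s'}(h)=\sum_j|\zeta_j|\big(1-(s_j-s')^H\big).
\]
This quantity is nonnegative and nondecreasing in $s'$. Appending a pair $(\zeta,\cdot)$ to the list increases it by at most $|\zeta|$. For $\theta\in\{0,1\}$, our Lyapunov function is $V_\theta=c\,\Pi_\theta$, where
\begin{gather*}
c(\bx)=e^{-\lambda\omega(s-v)}\ \text{ if }\iota=0,\qquad\qquad c(\bx)=\vartheta e^{\lambda\omega(s-v)}\ \text{ if }\iota\ne0,\\
\Pi_\theta(\bx)=(1+\|h\|_{v,s})\exp\Big(\Lambda s+\mu P_s(h)+C_0\|I\|_{0,v}^2+C_0\|I\|_{0,s}^2-2\theta\mu\|h\|_{0,v}\Big).
\end{gather*}
The factor $c$ plays the role of Gronwall's lemma in the variable $\omega$: the lag increases along $A_1$ and decreases along $B_1$. The terms $\|h\|_{v,s}$ and $P_s$ control the length of the window. The terms in $I$ pay for complex frequencies, and the last term yields decay of the characteristic function.

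\begin{prop}\label{prop_contraction}
The parameters $\lambda,\vartheta,\varrho,\delta,\Lambda$ and a constant $C'$ can be chosen independently of $H$ so that, for every state $\bx$ and $\theta\in\{0,1\}$,
\[
|F(\bx)|\le C'V_0(\bx),\qquad\E|M|^2\le C'V_\theta(\bx)^2,\qquad\E\big[|\Omega|^2V_\theta(\bx')^2\big]\le\tfrac14V_\theta(\bx)^2 .
\]
\end{prop}

The first bound follows from \eqref{basic}, for any choice of the parameters. The rest of this subsection proves the other two. Here $C$ depends on the coefficients of \eqref{model} only, and not on the state or on the parameters. By \eqref{fourier}, each index $n$ comes with a factor $e^{-\ell|n|/2}$. Since $7\mu\le7\ell/16$, this factor absorbs $e^{7\mu|n|}$ times any fixed power of $1+|n|$, and likewise for $m$. We write $\lesssim$ for inequalities that hold up to $C$ times such factors.

\subsubsection{Analysis of $A_1$, $A_2$ and $A_3$}
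The new function $h'$ differs from $h$ by at most $|n|+|m|$ in $L^2(0,s')$. Therefore
\begin{gather*}
\|h'\|_{u,s'}\le\|h\|_{v,s}+\|h\|_{u,v}+|n|+|m|,\qquad \|h'\|_{0,u}\ge\|h\|_{0,v}-\|h\|_{u,v}-|n|-|m|,\\
P_{s'}(h')\le P_s(h)+|n|+|m| .
\end{gather*}
Moreover $(1+\|h\|_{u,v})e^{2\|h\|_{u,v}}\le Ce^{S(u)}$, since $S(u)\ge c_0\|h\|_{u,v}^2$. It follows that
\[
\Pi_\theta(\bx')\lesssim\Pi_\theta(\bx)\exp\big(S(u)-C_0\|I\|_{u,v}^2-\Lambda(s-s')\big).
\]
Write $K$ for $K(s-u)$. Apart from $Q$, the coefficients of $A_1$, $A_2$ and $A_3$ are $\lesssim\alpha(u)$, with $\alpha=K|h|+K^2$, $\alpha=|h|^2+K^2$ and $\alpha=|h|+K$ respectively. By \eqref{poisson} and the law of $u$, the contribution of each term to $\E[|\Omega|^2V_\theta(\bx')^2]/V_\theta(\bx)^2$ is at most
\[
C\int_0^v\frac{\alpha(u)^2}{\nu(u)}\,e^{-2S(u)}\,\frac{c(\bx')^2}{c(\bx)^2}\,e^{-2\Lambda(s-s')}du .
\]
We bound this integral in each case.
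\begin{itemize}
\item For $A_1$, we have $\alpha^2/\nu\le CK^2$ and $c(\bx')/c(\bx)=e^{-\lambda(\omega(s-u)-\omega(s-v))}$. The contribution is at most $C/\lambda$.
\item For $A_2$, we have $\alpha^2/\nu\le C\nu$, $c(\bx')/c(\bx)\le\vartheta e^{2\lambda}$ and $\int_0^v\nu e^{-2S}\le1$. The contribution is at most $C\vartheta^2e^{4\lambda}$.
\item For $A_3$, we have $\alpha^2/\nu\le C$, $c(\bx')/c(\bx)\le e^\lambda$ and $s'=u$. The contribution is at most $Ce^{2\lambda}/\Lambda$.
\end{itemize}
Finally, \eqref{poisson} gives $\E|M|^2\le C\exp(-4S(0)+2C_0\|I\|_{0,v}^2)\le Ce^{2\lambda}V_\theta(\bx)^2$.

\subsubsection{Analysis of $B_1,\dots,B_4$}
For the terms $B_1,\dots,B_6$, the new base time is at most $v$. This releases the factor
\[
\mathfrak g=(1+\|h\|_{v,s})^{-1}\exp\big(-\Lambda t-\mu(P_s(h)-P_v(h))\big)\le1 .
\]
Indeed, for $B_1,\dots,B_5$, the bound $\|h\|_{r,v}\le1$ gives $\|h'\|_{v',s'}\le1+|n|$ and $\|h'\|_{0,v'}\ge\|h\|_{0,v}-1-|n|-|m|$. Also $P_{s'}(h')\le P_v(h)+|n|+|m|$, and the terms in $I$ do not increase. Hence
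\begin{equation}\label{ratio_B}
\Pi_\theta(\bx')\lesssim\mathfrak g\,\Pi_\theta(\bx)\qquad\text{for }B_1,\dots,B_5 .
\end{equation}

For $B_1$, the coefficient is $\lesssim K(v-u)^2$, and $c(\bx')/c(\bx)=e^{\lambda(\omega(v-u)-\omega(t))}$. Since $\pi_0\ge K(v-u)^2/2$ and $w\le t$, the contribution is at most
\[
C\int_r^vK(v-u)^2e^{2\lambda(\omega(v-u)-\omega(t))}du\le C/\lambda .
\]

For all the other terms, $c(\bx')=1$, so that $c(\bx')/c(\bx)\le1/\vartheta$. The coefficient of $B_2$ is $\lesssim\delta K(v-u)^2$, and that of $B_4$ is $\lesssim J^2$. For $B_3$ we use
\[
p(x,\tilde h_n)-\tfrac12n^2K(v-u)^2a_{11}(x)=p(x,h)+nK(v-u)\big((a(x)h)_1-i\kappa(x)\big),
\]
so its coefficient is $\lesssim J^2+K(v-u)J$. By \eqref{small_window} and the two lower bounds $\pi_0\ge1/(2w)$ and $\pi_0\ge K(v-u)^2/2$, these three terms contribute at most
\[
\frac C{\vartheta^2}\int_r^v\big(\delta^2K(v-u)^2+wJ^4+J^2\big)du\le\frac{C\delta}{\vartheta^2}.
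\]
If $r=0$, then $|M|\le C$ and $\|h\|_{0,v}\le1$, so $|M|\le CV_\theta(\bx)/\vartheta$.

\subsubsection{Analysis of $B_5$ and $B_6$}
Here $r>0$. Let $\Delta^2=\omega(t+w)-\omega(w)\le1$, which is the variance produced by the lags between $w$ and $t+w$. The following lemma, proved in Appendix~\ref{app_proofs}, is the source of the uniformity in $H$.

\begin{lemma}\label{lem_key}
For all $A\ge1$ and $\delta,\mu\in(0,1]$, there is $\Lambda_0$ such that
\[
\mathfrak g\,e^{A\Delta^2}\le e
\]
for all $\Lambda\ge\Lambda_0$, all $H\in(0,1/2]$, and all states of type $\iota\ne0$ with $r>0$.
\end{lemma}

We apply it with $A=(6C_0+1)\varrho^2$. By \eqref{Gamma_bounds}, the coefficient of $B_5$ is
\[
\lesssim\omega(t)-\omega(w)\le\Delta^2\le\varrho^{-2}e^{\varrho^2\Delta^2}.
\]
By \eqref{ratio_B} and Lemma~\ref{lem_key}, this term contributes at most $C/(\varrho\vartheta)^2$.

For $B_6$, write $k=|K_v-K_s|$, so that $I'=I+\varrho k$. Since $I$ is nondecreasing, $I\le t^{-1/2}\|I\|_{v,s}$ on $(0,r)$. Lemma~\ref{lem_kernel} then gives $\int_0^rIk\le\Delta\|I\|_{v,s}$ and $\|k\|_{0,r}\le\Delta$. Consequently,
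\[
2\|I'\|_{0,r}^2\le2\|I\|_{0,v}^2+4\varrho\Delta\|I\|_{v,s}+2\varrho^2\Delta^2\le\|I\|_{0,v}^2+\|I\|_{0,s}^2+6\varrho^2\Delta^2 .
\]
We also have $P_r(h')\le P_v(h)+3|n|+2\varrho$ and $\|h'\|_{0,r}\ge\|h\|_{0,v}-1-2|n|-\varrho$. As $\mu\varrho\le1$, we obtain
\[
\Pi_\theta(\bx')\lesssim\mathfrak g\,e^{6C_0\varrho^2\Delta^2}\,\Pi_\theta(\bx)\le e\,\Pi_\theta(\bx).
\]
The coefficient of $B_6$ is $\lesssim1/\varrho$, so this term also contributes at most $C/(\varrho\vartheta)^2$.

\subsubsection{Choice of the parameters}
We have shown that, for $\Lambda\ge\Lambda_0$ and every state,
\[
\frac{\E[|\Omega|^2V_\theta(\bx')^2]}{V_\theta(\bx)^2}\le C\Big(\frac1\lambda+\vartheta^2e^{4\lambda}+\frac{\delta+\varrho^{-2}}{\vartheta^2}+\frac{e^{2\lambda}}\Lambda\Big).
\]
We choose $\lambda$ large, then $\vartheta$ small, then $\varrho$ large and $\delta$ small. This fixes $\mu$, $\Gamma$ and $\Lambda_0$. Finally we choose $\Lambda\ge\Lambda_0$ large. The right-hand side is then at most $1/4$, and none of these choices depends on $H$. This proves Proposition~\ref{prop_contraction}.\qed

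\subsection{Proof of Theorem~\ref{thm_main}}\label{sub_end}

The parameters are now fixed, and constants may depend on them and on $\gamma$. Let $k=(k_1,k_2)\in\C^2$ with $|\Im k|\le\gamma+1$. Consider the state $\bx_0$ of type $0$ with
\[
s=v=1,\qquad h=(0,k_2)+k_1K_1,\qquad I(u)=|\Im k_2|+|\Im k_1|K(1-u).
\]
Its value is $\phi(k):=\E[e^{i(k_1X_1+k_2L_1)}]$. Since $P_1(h)=|k_1|$ and $\|h\|_{0,1}=|k|$, we have $V_1(\bx_0)\le Ce^{-\mu|k|}$.

Let $(M_{j+1},\Omega_{j+1},\bx_{j+1})$ be obtained by applying one step to $\bx_j$. Let $N$ be independent of this chain, with $\mathbb P(N\ge j)=2^{-j}$ for $j\ge0$. We define
\[
\Xi(k)=\sum_{j=0}^N2^j\,\Omega_1\cdots\Omega_j\,M_{j+1}.
\]
Proposition~\ref{prop_contraction} gives $\E[|\Omega_1\cdots\Omega_j|^2V_\theta(\bx_j)^2]\le4^{-j}V_\theta(\bx_0)^2$. Taking $\theta=1$, we obtain
\begin{equation}\label{Xi_bound}
\E[|\Xi(k)|^2]^{1/2}\le C\sum_{j\ge0}2^{j/2}2^{-j}V_1(\bx_0)\le Ce^{-\mu|k|}.
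\end{equation}
Taking $\theta=0$, we see that $\E[\Omega_1\cdots\Omega_jF(\bx_j)]\to0$. Iterating \eqref{one_step} then shows that $\E[\Xi(k)]=\phi(k)$.

We next bound the cost. A step appends at most three pairs to the list, and increases $\sum|\zeta_j|$ by at most $3|n|+|m|+2\varrho$. The indices $n,m$ of the successive steps are independent and have exponential moments. The expected number of Poisson points used in step $j$ is thus at most $C(1+|k|^2+j^2)$, and each point costs $O(j)$ operations. As $N$ is geometric, $\Xi(k)$ has expected cost at most $C(1+|k|^2)$.

By \eqref{Xi_bound}, $|\phi(k)|\le Ce^{-\mu|k|}$. Hence $(X_1,L_1)$ has a continuous density $\mathfrak p$, and for $y\in\R^2$ with $|y|\le\gamma+1$,
\[
\mathfrak p(x)=\frac{e^{-y\cdot x}}{(2\pi)^2}\int_{\R^2}e^{-ik\cdot x}\phi(k-iy)\,dk .
\]
Draw $Z$ and $k$ independently in $\R^2$, with densities $\pi_1$ and $\pi_2$ proportional to $e^{-|x|}$ and $e^{-\mu|k|}$. Put $y=(\gamma+1)Z/|Z|$ and
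\[
\cW=\Re\,\frac{e^{-(\gamma+1)|Z|-ik\cdot Z}\;\Xi(k-iy)}{(2\pi)^2\,\pi_1(Z)\,\pi_2(k)} .
\]
Then $\E[\cW|Z]=\mathfrak p(Z)/\pi_1(Z)$, and $\E[\cW^2|Z]\le Ce^{-2\gamma|Z|}$ by \eqref{Xi_bound}. This proves (1). Since $\pi_2$ has a finite second moment, (2) holds as well. Averaging $\lceil C\varepsilon^{-2}\rceil$ independent copies of $\cW\Psi(Z)$ gives the last assertion.\qed

\begin{remark}
The bound $|\phi(k)|\le Ce^{-\mu|k|}$ is uniform in $H$. Together with Theorem~\ref{thm_limit} and dominated convergence, it shows that the density of $X_1$ converges uniformly as $H\to0$. Under the assumptions of Theorem~\ref{thm_main}, $X_1$ therefore converges to $\xi_1$ in total variation.
\end{remark}

\appendix

\section{Technical results}

\begin{lemma}\label{lem_pde}
Each of the problems \eqref{pde} has a unique solution on $[0,1]\times\R$ among functions that are bounded together with all their derivatives, with $\inf G>0$ for the first one. Moreover, $\inf\sigma^2\le G\le\sup\sigma^2$ and $\inf\psi\le G_\psi\le\sup\psi$.
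\end{lemma}

\begin{proof}
The function $g=\log G$ must solve $\partial_qg=\frac12\partial_x(e^g\partial_xg)$. Modify the exponential outside the range of $\log\sigma^2$, so that the equation becomes uniformly parabolic with smooth bounded coefficients. Such a divergence-form Cauchy problem has a classical solution that is bounded in a parabolic H\"older space of order $2+\alpha$ \cite[Chapter V, Theorem 8.1]{LSU}. By the maximum principle, this solution stays in the range of $\log\sigma^2$, so the modification has no effect. The linear Schauder theory \cite[Chapter IV, Theorem 5.1]{LSU} then gives bounds on all higher derivatives, as well as the existence of $G_\psi$. The bounds on $G_\psi$ and uniqueness follow from the maximum principle, since the difference of two solutions solves a linear equation with bounded coefficients.
\end{proof}

\begin{lemma}\label{lem_kernel}
Let $0\le r<v<s\le1$, and set $w=v-r$, $t=s-v$ and $\Delta^2=\omega(t+w)-\omega(w)$. The function $k(u)=K(v-u)-K(s-u)$ is nonnegative and nondecreasing on $(0,r)$, and
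\[
\int_0^rk^2\le\Delta^2,\qquad\int_0^rk\le\sqrt t\,\Delta,\qquad\Delta^2\le\min\big(1,\ 2H(t+w)^{2H}\log(1+t/w)\big).
\]
\end{lemma}

\begin{proof}
The first claim holds because $K$ is nonincreasing and convex. Next, $k(u)^2\le K(v-u)^2-K(s-u)^2$, and the integral of the right-hand side is $\Delta^2+\omega(v)-\omega(s)\le\Delta^2$. Similarly, $\int_0^rk\le\int_w^{w+t}K$, which is at most $\sqrt t\,\Delta$ by the Cauchy--Schwarz inequality. The last bound follows from $t+w\le1$ and $1-x^{-2H}\le2H\log x$, with $x=1+t/w$.
\end{proof}

\section{Technical proofs}\label{app_proofs}

\begin{proof}[Proof of Lemma~\ref{lem_Gamma}]
Let $\mathbf G$ be the matrix with entries $G_{a_{jl}}$. It is periodic by uniqueness, and it satisfies $\partial_q\mathbf G=\frac12\mathbf G_{11}\partial_x^2\mathbf G$ and $\mathbf G(0,\cdot)=a$. By assumption, $a\ge8c_0\,\mathrm{Id}$ on $\R$ for some $c_0>0$. The maximum principle, applied to $y^\top\mathbf Gy$ for real $y$, gives $\mathbf G\ge8c_0\,\mathrm{Id}$. Hence, for real $x$ and $y\in\C^2$,
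\begin{equation}\label{ellip}
\Re\big(\tfrac12y^\top\mathbf Gy\big)\ge4c_0|y|^2-C|\Im y|^2 .
\end{equation}

We show that $\mathbf G$ is analytic in $x$ by the parameter trick of Angenent \cite{Angenent}. Consider the map
\[
\mathcal T(\mathbf U)=\big(\partial_q\mathbf U-\tfrac12\mathbf U_{11}\partial_x^2\mathbf U,\ \mathbf U(0,\cdot)\big)
\]
from $\mathcal C^{5/4,5/2}$ to $\mathcal C^{1/4,1/2}\times\mathcal C^{5/2}$, where these are H\"older spaces of complex matrix functions, periodic in $x$. This map is polynomial, hence holomorphic. Its differential at $\mathbf G$ is a triangular linear parabolic system with smooth real coefficients, and is invertible by Schauder theory. So $\mathcal T$ has a holomorphic local inverse, and $\mathbf G^\tau=\mathcal T^{-1}(0,a(\cdot+\tau))$ is holomorphic in $\tau\in\C$ near $0$. For small real $\tau$, local uniqueness gives $\mathbf G^\tau(q,x)=\mathbf G(q,x+\tau)$. Therefore $\mathbf G$ and $\partial_q\mathbf G$ extend to continuous functions on $[0,1]\times\{|\Im x|\le3\ell\}$ that are holomorphic in $x$, for some $\ell\in(0,1]$. We decrease $\ell$ so that the coefficients are holomorphic on this strip, and so that \eqref{ellip} holds on it with $\frac72c_0$ in place of $4c_0$.

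The Fourier series of $\partial_q\mathbf G$ converges uniformly on $[0,1]\times\{|\Im x|\le2\ell\}$. Truncate it, and approximate each remaining coefficient by a symmetric matrix polynomial in $q$. This gives polynomials $\mathbf P$ in $(q,e^{ix},e^{-ix})$ that converge to $\partial_q\mathbf G$ uniformly on that set. Let $\Gamma=a+\int_0^q\mathbf P$. By Cauchy's estimates, $\Gamma$, $\partial_q\Gamma$ and $\partial_x^2\Gamma$ converge uniformly on $[0,1]\times\mathbb S$ to the corresponding derivatives of $\mathbf G$. In particular $\cR\to0$. All the bounds \eqref{Gamma_bounds} thus hold for a sufficiently accurate $\mathbf P$, with $\ell$, $c_0$ and $C_0$ independent of $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_key}]
The point is to bound $R$ by the quantities that appear in $\mathfrak g$. Set
\[
\mathfrak m=\sum_j|\zeta_j||K'(s_j-v)|,\qquad\bar P=P_s(h)-P_v(h).
\]
By concavity of $x\mapsto x^H$,
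\[
\bar P=\sum_j|\zeta_j|\big((s_j-v)^H-(s_j-s)^H\big)\ge Ht\sum_j|\zeta_j|(s_j-v)^{H-1}.
\]
Since $|K'(x)|\le\sqrt H\,x^{H-3/2}$ and $t\le s_j-v$, this gives $t^{3/2}\mathfrak m\le\bar P/\sqrt H$.

For $u\in(v,v+t/2)$ we have $s_j-u\ge(s_j-v)/2$. Hence $|h'(u)|\le2^{3/2}\mathfrak m$, where $h'$ now denotes the derivative, and so $|h(v)|\le|h(u)|+\sqrt2\,t\,\mathfrak m$. Averaging over $u$ yields
\[
R\le\sqrt2\,\|h\|_{v,s}+(1+\sqrt2)\,t^{3/2}\mathfrak m\le2\|h\|_{v,s}+3\bar P/\sqrt H .
\]
Put $\mathfrak b=\log(1+\|h\|_{v,s})+\mu\bar P\ge0$, so that $\mathfrak g=e^{-\mathfrak b-\Lambda t}$. The previous bound implies $1+R\le6e^{\mathfrak b}/(\mu\sqrt H)$. As $r>0$, we have $t/w=(1+R)^2/\delta$ by \eqref{window}. Lemma~\ref{lem_kernel} and $w\le t$ then give
\[
\Delta^2\le2H(2t)^{2H}\Big(\log\frac{72}{\delta\mu^2H}+2\mathfrak b\Big).
\]

We choose $t_0\in(0,1/2)$ such that
\[
2AH(2t_0)^{2H}\log\frac{72}{\delta\mu^2H}\le1\qquad\text{for all }H\in(0,1/2].
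\]
This is possible because the left-hand side tends to $0$ as $H\to0$, uniformly in $t_0$, and tends to $0$ as $t_0\to0$, uniformly for $H$ bounded away from $0$. The logarithm is larger than $2$, so $A\Delta^2\le1+\mathfrak b$ whenever $t\le t_0$. If $t>t_0$, then $A\Delta^2\le A\le\Lambda t$ for $\Lambda\ge\Lambda_0:=A/t_0$. In both cases, $A\Delta^2\le1+\mathfrak b+\Lambda t$, which is the claim.
\end{proof}

\end{document}
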